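\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sharing Credit among Unequal Researchers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can researchers who differ in ability and opportunity cost be led to experiment efficiently just by agreeing on how to divide a discovery? \citet{wu} shows that this is possible when returns to effort are equal. I show that equal returns are not needed. For any productivities, opportunity costs and prior over the project's quality, a budget-balanced rule that depends only on the winner's identity makes every Nash equilibrium efficient, however effort is monitored. When research is worth starting but is eventually abandoned, I characterize all such rules: each loser must receive the stake she would have held at the date the winner was due to quit. With convex costs, the terminal effort profile still suffices, while the winner's identity suffices exactly when efficiency never has one agent work at partial capacity alongside another.

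\bigskip
\noindent\textbf{JEL Codes}: C73, D83, D86, O31
\end{abstract}

\newpage

\section{Introduction}

Members of a research team are seldom interchangeable. One is faster, another has a better outside project, and as a line of inquiry goes stale they should leave it one at a time. This paper asks whether such a team can be made to work efficiently by an agreement that says only how a discovery will be divided.

\citet{wu} answers this question when all agents have the same returns to effort and the project is either good or bad. His main theorem states that the efficient policy is a Markov perfect equilibrium (MPE) exactly when a breakthrough leaves the losers as well off as the status quo, and that it is then the only MPE. He also obtains uniqueness when effort is entirely hidden. For unequal returns, he observes that his contracts fail, since a single discovery bonus cannot be tuned to several stopping beliefs, and he concludes that stronger instruments are required.

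I show that the winner's identity remains enough, provided that a loser's share may depend on who won. There is a budget-balanced division, leaving nobody below her status quo at the breakthrough, under which \emph{every Nash equilibrium} is efficient. This holds for arbitrary productivities and opportunity costs, for any prior over the arrival rate, and for any way in which agents observe one another.

The division is also essentially unique. Call an agent's \emph{stake} the continuation value that she loses when someone else ends the project. In the good/bad model, this is her continuation value conditional on the good state. When efficient research starts and eventually ends, all equilibria are efficient under all forms of monitoring if and only if each loser receives her stake, \emph{evaluated at the date when the winner was due to quit}. (A winner who should never have worked may be made to pay more.) With equal returns everyone quits together, these stakes are zero, and the condition becomes Wu's.

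A fixed payment can do this job because stakes fall over time. Before agent $j$'s quitting date, the payment that $j$ would make to $i$ is below $i$'s stake, so $i$ gains if $j$ shirks. After that date it is above her stake, so $i$ gains if $j$ keeps working. Efficient behavior by the others is thus the worst case for $i$. Each agent can therefore secure her efficient payoff on her own, and these payoffs exhaust the surplus.

With convex effort costs, the two kinds of contractible information that Wu studies cease to be interchangeable. The effort profile at the breakthrough always suffices. The winner's identity suffices if and only if, along the efficient path, an agent who works at partial capacity works alone.

The results have limits. The designer knows the primitives, and the total value of a discovery does not depend on who makes it. The necessity statements concern Nash equilibrium, and I do not claim that the punishments used to prove them are sequentially rational. The sufficiency statements cover all Nash equilibria, and hence all equilibria that survive any refinement.

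After a review of related work, Section \ref{sec:model} sets up the game and Section \ref{sec:coop} solves the planner's problem. Section \ref{sec:noncoop} contains the main theorem, and Section \ref{sec:contracts} translates it into contracts. Section \ref{sec:convex} treats convex costs, and Section \ref{sec:conclusion} concludes.

\subsection{Literature}

The model belongs to the strategic experimentation literature of \citet{bh99} and \citet{krc}. \citet{bh11} study hidden effort, and \citet{hkr} study non-Markov equilibria. \citet{dks} characterize the MPEs of a two-player game with unequal technologies, taking payoffs as given. The closest paper is \citet{wu}, from which I take the winner/loser payoffs and the device of replacing the winner's identity by terminal effort shares.

The idea that the winner of a race should compensate the losers for their lost continuation values is due to \citet{mort}, who works in a stationary environment. With learning, these values change over time, so a direct application of his rule must condition on the date of the breakthrough; Theorem \ref{thm:convex}(b) is such an application. The main theorem shows that the date can be dropped, and identifies the only way to drop it.

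Implementing efficiency through individual guarantees that add up to the maximal surplus is the method of \citet{csoka} and \citet{clrt}, whose mechanisms use reports and transfers over time. What I call a secure profile is a guaranteed utility equilibrium in the sense of \citet{cpr}, and Lemma \ref{lem:secure} is an observation from this line of work. \citet{sw} connect that notion with equilibrium uniqueness. The contribution here is to produce such guarantees from a single division of the reward, without reports, and to prove that the division is necessary.

\section{Game Structure}\label{sec:model}

\paragraph{Exposition}
There are $N\ge2$ agents, time is continuous, and the discount rate is $r>0$. A project has an unknown quality $\theta\ge0$, drawn from a common prior. The \emph{binary model} is the case $\theta\in\{0,1\}$.

\paragraph{Actions}
Agent $i$ devotes a fraction $k_i\in[0,1]$ of her time to research and earns the flow $\pi_i(1-k_i)$ elsewhere, with $\pi_i>0$. Given $\theta$, she succeeds at rate $\theta\lambda_ik_i$, independently of the others, where $\lambda_i>0$. I take her action to be the intensity $a_i=\lambda_ik_i\in[0,\lambda_i]$. Its flow cost is
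\[
C_i(a_i)=\gamma_ia_i,\qquad \gamma_i=\pi_i/\lambda_i .
\]
Returns are \emph{equal} if all the $\gamma_i$ coincide. Both Wu's baseline model and his extension to unequal resources are binary models with equal returns.

\paragraph{Breakthrough}
The first success ends the game and yields a lump sum $R\ge0$ and a total flow $\Pi\ge0$. If $j$ wins, agent $i$ receives $R_{ij}$ and $\pi_{ij}$ out of these totals. Her net gain is
\[
x_{ij}=R_{ij}+\frac{\pi_{ij}-\pi_i}{r},
\qquad\text{so that}\qquad
\sum_ix_{ij}=B:=R+\frac{\Pi-\sum_i\pi_i}{r}.
\]
I assume $B>0$. A \emph{payoff matrix} is any real matrix $x$ whose columns sum to $B$.

\paragraph{Beliefs}
Write $A=\sum_ja_j$, and let $Z_t=\int_0^tA(s)\,ds$ be cumulative intensity. Define
\[
S(z)=\E\, e^{-\theta z},\qquad f=-S',\qquad h=f/S,\qquad \eta=-f'/f .
\]
Then $S(Z_t)$ is the probability of no success by $t$. The posterior mean of $\theta$ is $h(Z_t)$ after no success and $\eta(Z_t)$ upon a success at $t$. In the binary model, $h$ is the usual belief $p$, and $\eta=1$.

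Except in Theorem \ref{thm:contracts}, I assume that $\theta$ is bounded and that
\begin{equation}\label{eq:A}
B\,\underline\theta<\gamma<B\,\E\theta,\qquad \gamma:=\min_i\gamma_i,
\end{equation}
where $\underline\theta$ is the lowest point of the support. Thus research is worth starting, but not worth continuing forever. The derivatives of $h$ and $\eta$ are minus the corresponding posterior variances, and $h'=h(h-\eta)$. Hence $h$ decreases strictly to $\underline\theta$, the function $\eta$ is nonincreasing and Lipschitz, and $\eta>h$. Let $\bar z>0$ solve $h(\bar z)B=\gamma$.

\paragraph{Outcomes and Payoffs}
A \emph{plan} for $i$ is a measurable path $a_i:[0,\infty)\to[0,\lambda_i]$, followed until the game ends. Plans that agree almost everywhere are identified. Net of the status quo, a plan profile gives $i$ the expected present value
\begin{equation}\label{eq:U}
U_i(a)=\int_0^\infty e^{-rt}\big[f(Z_t)\,Y_i(t,a(t))-S(Z_t)\,C_i(a_i(t))\big]\,dt,
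\end{equation}
where the \emph{reward rate} is $Y_i(t,a)=\sum_ja_jx_{ij}$. Later contracts generate other bounded reward rates with $\sum_iY_i=AB$. I write $U_i^z$ for \eqref{eq:U} when $Z$ starts from $z$ instead of $0$. A profile, possibly random, is \emph{efficient} if it maximizes the expectation of $\sum_iU_i$.

\paragraph{Monitoring and Strategies}
A \emph{monitoring structure} specifies a strategy set for each agent and assigns to each strategy profile a distribution over plan profiles, independent of $\theta$. The only requirement is that, for each of her plans, an agent has a strategy that carries it out whatever the others do. This allows public, private, noisy or delayed observation of effort, as well as communication and correlation devices. ``Equilibrium'' means Nash equilibrium. Payoffs are \emph{robustly efficient} if, under every monitoring structure, an equilibrium exists and all equilibria are efficient.

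A simple example is a \emph{review schedule}. This is a finite, possibly empty, set of dates at which all past effort is made public, with agents free to randomize privately.

For comparison with Wu, a \emph{Markov strategy} is a right-continuous function of the state $z\ge0$ with finitely many Lipschitz pieces. An MPE is a profile of such strategies against which no agent has a profitable plan from any state.

\section{Cooperative Solution}\label{sec:coop}

The planner attaches a shadow price to research intensity and employs the agents whose unit cost lies below it. The result has a familiar form \citep{krc,dks}, and is proved in Appendix \ref{app:proofs}.

\begin{theorem}\label{thm:coop}
There is a continuous, strictly decreasing, positive function $M$, with $M(\bar z)=\gamma$, such that a plan profile is efficient if and only if, for all $i$ and almost all $t$,
\begin{equation}\label{eq:FB}
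a_i(t)\in\operatorname*{arg\,max}_{0\le q\le\lambda_i}\{qM(Z_t)-C_i(q)\}.
\end{equation}
The efficient profile $a^*$ is unique, and each $a_i^*$ is nonincreasing.
\end{theorem}

Thus agent $i$ works at full capacity until the date $T_i<\infty$ at which the state reaches $z_i=\min\{z\ge0:M(z)\le\gamma_i\}$, and then quits. An agent with $T_i=0$ never works. I call the corresponding Markov strategies the \emph{cutoff profile}.

A star denotes evaluation along $a^*$, which I take to be right-continuous. I abbreviate $f(Z_t^*)$ to $f_t$, and define $h_t$, $\eta_t$ and $M_t$ in the same way. Agent $i$'s \emph{stake} is
\begin{equation}\label{eq:G}
G_i(t)=\int_t^\infty e^{-r(s-t)}\frac{f_s}{f_t}\big[\eta_sY_i^*(s)-C_i^*(s)\big]\,ds .
\end{equation}
This is her continuation value under $a^*$ given $\theta$, averaged under the posterior that a success at $t$ would induce. It is the only bounded solution of
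\begin{equation}\label{eq:Gode}
\dot G_i=rG_i+C_i^*-\eta_tH_i,\qquad\text{where }H_i:=Y_i^*-A^*G_i .
\end{equation}
The total stake is obtained by using $A^*B$ and $\sum_iC_i^*$ in \eqref{eq:G}, so it does not depend on the division. The proof of Theorem \ref{thm:coop} shows that it equals
\begin{equation}\label{eq:sum}
\sum_iG_i(t)=B-b(t),\qquad\text{where } b(t):=M_t/h_t .
\end{equation}

\section{Noncooperative Game}\label{sec:noncoop}

The main result identifies the payoff matrices under which the agents must follow the cooperative solution.

\begin{theorem}\label{thm:main}
For a payoff matrix $x$, the following are equivalent.
\begin{enumerate}
\item[(i)] The matrix is robustly efficient.
\item[(ii)] Under every review schedule, every equilibrium is efficient.
\item[(iii)] For all $i\ne j$,
\begin{equation}\label{eq:cond}
x_{ij}=G_i(T_j)\ \text{ if }T_j>0,\qquad x_{ij}\ge G_i(0)\ \text{ if }T_j=0 .
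\end{equation}
\end{enumerate}
When these hold, the cutoff profile is the unique MPE.

Exactly one payoff matrix $x^*$ satisfies \eqref{eq:cond} with equality throughout. Its entries are nonnegative, the winner receives $x^*_{jj}=b(T_j)$, and a loser receives $x^*_{ij}>0$ if and only if $T_i>T_j$.
\end{theorem}

In particular, if every agent should work at the outset, then $x^*$ is the only robustly efficient matrix. In the binary model it has a closed form.

\begin{corollary}\label{cor:binary}
In the binary model, let $p(t)$ be the efficient belief path. For $i\neq j$,
\begin{equation}\label{eq:binary}
x_{ij}^*=\pi_i\int_{\min\{T_i,T_j\}}^{T_i}e^{-r(T_i-t)}\,\frac{1-p(t)}{p(t)}\,dt .
\end{equation}
\end{corollary}

\subsection{Discussion}

A winner with $T_j>0$ keeps $\gamma_j/h(z_j)$, which is the prize that makes her break even at her quitting date. The remainder goes to the agents who would have outlasted her.

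With equal returns, all quitting dates coincide and \eqref{eq:cond} reads $R_{ij}=(\pi_i-\pi_{ij})/r$. This is the condition in Theorem 2 and Proposition 3 of \citet{wu}. Even in that case Theorem \ref{thm:main} strengthens the uniqueness conclusion, since it covers non-Markov strategies, imperfect monitoring and nonbinary priors.

Wu's converse says more than mine in his setting: if his condition fails, the efficient policy is not even an MPE. That stronger converse is false with unequal returns.

\begin{proposition}\label{prop:mpe}
Suppose that a payoff matrix has $x_{jj}\le b(T_j)$ for all $j$. Suppose also that, whenever $T_j>0$, we have $x_{jj}=b(T_j)$ and $0\le x_{ij}\le(b(T_i)-b(T_j))^+$ for all $i\ne j$. Then the cutoff profile is an MPE.
\end{proposition}

For instance, one can pay the winner $b(T_j)$ and give the entire remainder to a lowest-cost agent. If there are three distinct positive quitting dates, this matrix violates \eqref{eq:cond}. It then has an efficient MPE, but also an inefficient equilibrium under some review schedule.

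Although \eqref{eq:cond} is a knife-edge condition, small errors have small consequences.

\begin{corollary}\label{cor:approx}
Suppose that a payoff matrix is within $\delta$ of $x^*$ in every entry. Under any monitoring structure, any $\varepsilon$-equilibrium loses at most $N(\delta+\varepsilon)$ of surplus.
\end{corollary}

\subsection{Worst-Case Problem}

To prove sufficiency, I ask how badly an agent can fare when she follows her efficient plan. Call an efficient profile $a^*$ \emph{secure} if
\[
U_i(a_i^*,a_{-i})\ge U_i(a^*)\qquad\text{for all }i\text{ and all plans }a_{-i}.
\]

\begin{lemma}\label{lem:secure}
If an efficient profile is secure, then payoffs are robustly efficient. Moreover, no coalition can raise its total payoff by deviating from that profile.
\end{lemma}
\begin{proof}
Suppose that the agents outside a coalition follow $a^*$. Each of them gets at least $U_i(a^*)$, while total surplus is at most $\sum_iU_i(a^*)$. So the coalition cannot gain, and in particular following $a^*$ is an equilibrium. In any equilibrium, each $i$ gets at least $U_i(a^*)$, since she could follow $a_i^*$. Summing over $i$ gives efficiency.
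\end{proof}

The next lemma reduces security to a condition at each date. It holds for general reward rates and costs. For $a=(a_i^*(t),a_{-i})$, let
\[
\Delta_i(t,a_{-i})=Y_i(t,a)-A\,G_i(t)-H_i(t).
\]
Under a payoff matrix, this is
\begin{equation}\label{eq:Delta}
\Delta_i(t,a_{-i})=\sum_{j\ne i}\big(a_j-a_j^*(t)\big)\big(x_{ij}-G_i(t)\big).
\end{equation}

\begin{lemma}\label{lem:identity}
For all plans $a_{-i}$, with $Z$ generated by $(a_i^*,a_{-i})$,
\begin{equation}\label{eq:identity}
U_i(a_i^*,a_{-i})-U_i(a^*)=\int_0^\infty e^{-rt}\big[f(Z_t)\Delta_i(t,a_{-i}(t))+H_i(t)Q_t\big]\,dt,
\end{equation}
where $Q_t=\int_{Z_t^*}^{Z_t}f(z)(\eta_t-\eta(z))\,dz\ge0$. Hence $a^*$ is secure if $\Delta_i\ge0$ and $H_i\ge0$ for all $i$.
\end{lemma}
\begin{proof}
Let $D_t=S(Z_t)-S(Z_t^*)$. The left side of \eqref{eq:identity} equals
\[
\int_0^\infty e^{-rt}\big[f(Z_t)Y_i-f_tY_i^*-C_i^*D_t\big]\,dt .
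\]
The function $e^{-rt}G_i(t)D_t$ vanishes at $0$ and at infinity. Integrating its derivative and using \eqref{eq:Gode} gives
\[
0=\int_0^\infty e^{-rt}\big[(C_i^*-\eta_tH_i)D_t+G_i\,(f_tA^*-f(Z_t)A)\big]\,dt .
\]
The two brackets add up to $f(Z_t)\Delta_i+H_i\,[f(Z_t)-f_t-\eta_tD_t]$. Since $f'=-\eta f$ and $S'=-f$, the factor multiplying $H_i$ is $Q_t$. It is nonnegative, whether $Z_t$ is above or below $Z^*_t$, because $\eta$ is nonincreasing.
\end{proof}

This is a sufficiency argument of Arrow's type in optimal control, with the convexity of $f$ as a function of $S$ supplied by Bayes' rule. It remains to show that stakes fall over time. The following system describes the stake of one unit of capacity that quits at $T$.

\begin{lemma}\label{lem:unit}
For $0<T<\infty$, let $g(\cdot;T)$ and $y(\cdot;T)$ solve the linear system
\begin{equation}\label{eq:unit}
\dot g=rg+M_T-\eta_ty,\qquad \dot y=-A^*\dot g,\qquad g(T)=0,\quad y(T)=b(T)
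\end{equation}
on $[0,T]$. Then $\dot g<0$ and $y>0$ on $[0,T]$. Moreover, $g$, $\dot g$ and $y$ are bounded uniformly in $T$.
\end{lemma}
\begin{proof}
The function $\phi=-\dot g=\eta_ty-rg-M_T$ is absolutely continuous, and
\begin{equation}\label{eq:phi}
\dot\phi=(r+\eta_tA^*)\phi+\dot\eta_t\,y,\qquad \phi(T)=(\eta_T-h_T)\,b(T)>0 .
\end{equation}
Suppose that $\phi$ has a zero, and let $t_0$ be the last one. On $[t_0,T]$ we have $\phi\ge0$ and $g\ge0$, so $\eta_ty=\phi+rg+M_T>0$. As $\dot\eta_t\le0$, it follows that $\dot\phi\le(r+\eta_tA^*)\phi$ there. Together with $\phi(t_0)=0$, this gives $\phi(T)\le0$, a contradiction.

So $\phi>0$ throughout, and therefore $g\ge0$ and $y>0$. Finally, $y$ is nondecreasing, so $y\le b(T)$ and $\phi+rg\le\eta(0)b(T)$. The bounds are uniform because $b\le M(0)/h(\bar z)$.
\end{proof}

From now on, set $g(t;T)=y(t;T)=0$ for $t\ge T$, including when $T=0$.

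\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:G}, the number $G_i(T_j)$ depends only on the columns $l$ with $T_l>T_j$. Take the agents in decreasing order of their quitting dates. The equations
\[
x_{ij}=G_i(T_j)\quad(i\neq j),\qquad x_{jj}=B-\sum_{i\ne j}x_{ij}
\]
then determine the columns one at a time. So $x^*$ exists and is unique.

Now let $x$ satisfy (iii). I first show that $G_i=H_i=0$ on $[T_i,\infty)$. Both vanish from the last quitting date onward. Suppose that they vanish from a quitting date $T>T_i$ onward. Then $x_{ij}=G_i(T_j)=0$ whenever $T_j\ge T$. Hence $Y_i^*=C_i^*=0$ back to the preceding quitting date, and the claim follows by induction. By \eqref{eq:sum}, it also follows that $x_{jj}\le b(T_j)$, with equality if column $j$ satisfies \eqref{eq:cond} with equality.

Next suppose that $T_i>0$. On $[0,T_i)$,
\[
H_i(t)=\sum_{j:\,T_j>t}\lambda_j\big(x_{ij}-G_i(t)\big).
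\]
By \eqref{eq:cond}, each term with $j\ne i$ is zero at the moment it leaves the sum. So $H_i$ is continuous on $[0,T_i)$, with $\dot H_i=-A^*\dot G_i$ and $H_i(T_i-)=\lambda_ib(T_i)$. On this interval we also have $C_i^*=\lambda_i\gamma_i=\lambda_iM_{T_i}$. Comparing \eqref{eq:Gode} with \eqref{eq:unit} gives, for every agent,
\begin{equation}\label{eq:Gg}
G_i=\lambda_i\,g(\cdot;T_i),\qquad H_i=\lambda_i\,y(\cdot;T_i).
\end{equation}
By Lemma \ref{lem:unit}, $H_i\ge0$, and $G_i$ decreases strictly until it reaches zero at $T_i$. This proves the stated properties of $x^*$.

Consider a term of \eqref{eq:Delta}. If $t<T_j$, then $a_j\le a_j^*(t)$ and $x_{ij}\le G_i(t)$. If $t\ge T_j$, both inequalities are reversed. So $\Delta_i\ge0$, the profile $a^*$ is secure by Lemma \ref{lem:identity}, and (i) follows from Lemma \ref{lem:secure}.

Clearly (i) implies (ii). Appendix \ref{app:ineff} shows that (ii) implies (iii), and Appendix \ref{app:proofs} proves the statement about MPE.
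\end{proof}

\section{Sharing Contracts}\label{sec:contracts}

Following \citet{wu}, a \emph{sharing contract} splits $R$ and $\Pi$ into nonnegative parts as a function of what is contractible at the breakthrough. No payments are made otherwise. Any nonnegative net gains $(\xi_i)_i$ that sum to $B$ can be delivered in this way: give agent $i$ the fraction $(\pi_i+r\xi_i)/(\Pi+rR)$ of both $R$ and $\Pi$.

\subsection{Contracting on the Winner}

The matrix $x^*$ is therefore a sharing contract. Its existence extends to every prior, including those under which some agents should never quit.

\begin{theorem}\label{thm:contracts}
For any $\lambda_i>0$, any $\pi_i>0$ and any prior on $[0,\infty)$, there is a robustly efficient sharing contract that depends only on the winner's identity and gives every agent a nonnegative net gain.
\end{theorem}

\paragraph{Example}
Take the binary model with three agents and
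\[
r=\lambda_i=1,\qquad (\pi_1,\pi_2,\pi_3)=(120,144,241),\qquad B=1080,\qquad p(0)>1/2 .
\]
The efficient quitting beliefs are $1/9$, $1/5$ and $1/2$, and $T_1-T_2=T_2-T_3=\ln2$. Formula \eqref{eq:binary} gives
\[
x^*=\begin{pmatrix}1080&360&430\\0&720&168\\0&0&482\end{pmatrix}.
\]
If agent 3 wins, she keeps a net gain of $482$, which just covers her cost of $241$ at belief $1/2$. Agent 2 gains $168$ when she loses to agent 3, but nothing when she loses to agent 1. Wu's contracts do not allow a loser's share to depend on the winner in this way.

\subsection{Contracting on Effort}

Suppose that the winner cannot be identified, but the intensities at the breakthrough date $\tau$ can. Give agent $i$ the net gain
\[
\sum_j\frac{a_j(\tau)}{A(\tau)}\,x_{ij},
\]
where $x$ is the matrix of Theorem \ref{thm:contracts}. As in Wu's Theorem 4, this leaves the reward rates, and hence \eqref{eq:U}, unchanged. So this contract is also robustly efficient.

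\section{Extension: Convex Costs}\label{sec:convex}

Now let each $C_i$ be convex and Lipschitz on $[0,\lambda_i]$, with $C_i(0)=0$ and $\gamma_i:=C_i'(0)>0$, where $C_i'$ is the right derivative. I maintain \eqref{eq:A}. Theorem \ref{thm:coop}, equation \eqref{eq:sum} and Lemmas \ref{lem:secure}--\ref{lem:unit} hold with the same proofs, but an agent may now wind down gradually.

\begin{theorem}\label{thm:convex}
With convex costs:
\begin{enumerate}
\item[(a)] Some sharing contract that depends only on the terminal effort profile is robustly efficient.
\item[(b)] Some sharing contract that depends only on the winner and the date of the breakthrough is robustly efficient.
\item[(c)] Some sharing contract that depends only on the winner is robustly efficient if and only if, for almost all $t$ and all $i\neq j$,
\begin{equation}\label{eq:alone}
0<a_j^*(t)<\lambda_j\quad\Longrightarrow\quad a_i^*(t)=0 .
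\end{equation}
If \eqref{eq:alone} fails, no payoff matrix is robustly efficient, even with unlimited liability.
\end{enumerate}
\end{theorem}

The contract in (a) treats each unit of an agent's capacity as a separate researcher with its own quitting date. To see the force of (c), suppose that costs are strictly convex and that two agents should work at the outset. Just before the one with the weakly higher $\gamma_i$ winds down, she is at partial capacity while the other is still working. So \eqref{eq:alone} fails, and terminal effort achieves what the winner's identity cannot.

\section{Conclusion}\label{sec:conclusion}

Unequal returns do not increase the information needed to share credit efficiently. The requirement that a breakthrough be neutral for the losers survives, once it is imposed at the winner's efficient quitting date. It then delivers efficiency in every equilibrium, whatever the agents observe. More information is needed when efficiency calls for one agent to work at partial capacity alongside another. Either the terminal effort profile, or the date together with the winner, is then enough.

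\appendix

\section{Omitted Proofs}\label{app:proofs}

Throughout, $w_i(z)$ denotes the payoff $U_i^z$ from following the continuation of $a^*$ from state $z$, with $w_i=0$ for $z\ge\bar z$. It is continuous. With linear costs and a payoff matrix, $w_i$ is smooth between the cutoffs, has one-sided derivatives at them, and satisfies
\begin{equation}\label{eq:w}
rw_i=\sum_ja_j^*\,(fx_{ij}+w_i')-S\gamma_ia_i^* ,
\end{equation}
where $a^*$ is viewed as a function of the state.

\subsection*{Proof of Theorem \ref{thm:coop} and Equation \eqref{eq:sum}}

I allow the convex costs of Section \ref{sec:convex}. Let $\Phi(m)=\sum_i\max_q\{qm-C_i(q)\}$. This function is convex, vanishes for $m\le\gamma$, and increases strictly to infinity thereafter. Its inverse $\Psi:[0,\infty)\to[\gamma,\infty)$ is continuous and concave. Set $\Psi=\gamma$ on the negative half-line, and consider
\[
u'=F(z,u):=\Psi(ru)+h(z)(u-B),\qquad u(\bar z)=0 .
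\]
Since $F$ is continuous and has linear growth in $u$, there is a $C^1$ solution on $[0,\bar z]$.

I claim that $u'<0$ on $[0,\bar z)$. Suppose instead that $u'(z_0)\ge0$ at some $z_0<\bar z$, and put $c=u(z_0)$. Then $c>0$, since $F(z_0,u)\le\gamma-h(z_0)B<0$ for $u\le0$. Moreover, $F(z,c)\ge0$ for all $z\ge z_0$. This is clear if $c\ge B$, and otherwise holds because $h$ decreases. As $F$ is Lipschitz in $u$ near $c$, comparison with the constant function $c$ gives $u(\bar z)\ge c$, a contradiction.

Extend $u$ by zero beyond $\bar z$. The extension is $C^1$, since $F(\bar z,0)=0$. Define $M=h(B-u)+u'$ and $V=Su$. Then $M=\Psi(ru)$ below $\bar z$ and $M=hB$ above it, so $M$ has the stated properties. Also
\begin{equation}\label{eq:V}
V'=SM-fB,\qquad rV=S\,\Phi(M).
\end{equation}
Integrating the derivative of $e^{-rt}V(Z_t)$ along any plan profile gives
\[
\sum_iU_i^z(a)=V(z)-\int_0^\infty e^{-rt}S(Z_t)\Big[\Phi(M(Z_t))-\sum_i\big(a_iM(Z_t)-C_i(a_i)\big)\Big]dt .
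\]
So the surplus is at most $V(z)$, with equality exactly when \eqref{eq:FB} holds.

The maximizers in \eqref{eq:FB} are nonincreasing in the state, and are unique outside a countable set of states. Their sum $\alpha(z)$ is positive below $\bar z$ and zero above it. Under \eqref{eq:FB}, $Z$ therefore increases strictly while below $\bar z$, with $t=\int_0^{Z_t}dz/\alpha(z)$, and it never passes $\bar z$. This determines $Z$ and the plans. Conversely, the profile so defined satisfies \eqref{eq:FB}.

Finally, fix $t>0$ and run the plans $a^*(t+\cdot)$ from a variable state $z$. The resulting surplus is at most $V(z)$, with equality at $z=Z_t^*$, so the two derivatives agree there. By \eqref{eq:U} and \eqref{eq:G}, the derivative of the surplus is $-f_t$ times the total stake. By \eqref{eq:V}, $V'(Z_t^*)=-f_t(B-b(t))$. This proves \eqref{eq:sum} for $t>0$, and continuity gives it at $t=0$. \hfill$\square$

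\subsection*{Proof of Corollaries \ref{cor:binary} and \ref{cor:approx}}

In the binary model $\eta=1$, and the odds $(1-p(t))/p(t)$ grow at rate $A^*$. Hence \eqref{eq:phi} has the solution
\[
\phi(t)=M_T\,e^{-r(T-t)}\,\frac{1-p(t)}{p(t)} .
\]
Integrating and using \eqref{eq:Gg} gives \eqref{eq:binary}, since $\lambda_iM_{T_i}=\pi_i$ when $T_i>0$.

For Corollary \ref{cor:approx}, the reward is paid at most once, so replacing $x^*$ by $x$ changes any expected payoff by at most $\delta$. Each agent can follow $a_i^*$. In an $\varepsilon$-equilibrium she therefore gets at least her efficient payoff under $x^*$, less $\delta+\varepsilon$. Now sum over the agents. \hfill$\square$

\subsection*{Proof of Proposition \ref{prop:mpe}}

The function $b$ is nondecreasing, by \eqref{eq:sum} and \eqref{eq:Gg} applied to $x^*$. So $x_{ij}=0$ whenever $j\ne i$, $T_j>0$ and $T_j\ge T_i$. Let $\sigma_i=fx_{ii}+w_i'-S\gamma_i$, using right derivatives. If the others use the cutoff strategies, then by \eqref{eq:w} a plan $a_i$ started at $z$ earns
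\[
w_i(z)+\int_0^\infty e^{-rt}\big(a_i(t)-a_i^*(Z_t)\big)\sigma_i(Z_t)\,dt .
\]
It therefore suffices to show that $\sigma_i\le0$ for $z\ge z_i$ and $\sigma_i\ge0$ for $z<z_i$.

For $z\ge z_i$ we have $w_i=0$, so $\sigma_i\le S\,(h\,b(T_i)-\gamma_i)\le0$. For $z<z_i$, I rearrange \eqref{eq:w} as in \citet{bh99}:
\[
A^*\sigma_i=rw_i+S\sum_{j\ne i}a_j^*\big[h\,(x_{ii}-x_{ij})-\gamma_i\big].
\]
Here $w_i\ge0$, because $i$'s expected flow payoff is nonnegative along the efficient path. For an agent $j$ who is working at $z$, put $T=\min\{T_i,T_j\}$. Then $z<Z^*_T$ and $x_{ii}-x_{ij}\ge b(T)$. Hence $h(z)(x_{ii}-x_{ij})\ge M_T\ge\gamma_i$, and so $\sigma_i\ge0$. \hfill$\square$

\subsection*{Proof of the Statement about MPE in Theorem \ref{thm:main}}

Let $x$ satisfy (iii). The proof in the text shows that the diagonal is as Proposition \ref{prop:mpe} requires, and that $x_{ij}=0$ if $i\neq j$, $T_j>0$ and $T_j\ge T_i$. If $0<T_j<T_i$, then monotonicity of the stakes gives
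\[
0\le x_{ij}=G_i(T_j)-G_i(T_i)\le\sum_l\big(G_l(T_j)-G_l(T_i)\big)=b(T_i)-b(T_j).
\]
So the cutoff profile is an MPE.

For uniqueness, consider the game starting from a state $Z_t^*<\bar z$. Its quitting dates are $(T_j-t)^+$ and its stakes are $G_i(t+\cdot)$. Since stakes are nonincreasing, (iii) holds in this game, and its efficient profile is secure. From a state $z\ge\bar z$, idleness is the only efficient profile, and it is secure because losers' gains are nonnegative. An MPE is therefore efficient from every state. Right-continuity then forces it to equal the cutoff profile. \hfill$\square$

\subsection*{Proof of Theorem \ref{thm:contracts}}

If $B\,\E\theta\le\gamma$, idleness is efficient, and it is secure when the winner receives the whole net gain $B$.

Otherwise, let $P_n$ mix the law of $\theta\mathbf 1\{\theta\le n\}$ with an atom of weight $1/n$ at zero. These priors converge to the given one in total variation, and they satisfy \eqref{eq:A} for large $n$. Let $x^n$ be the matrix $x^*$ for $P_n$, and let $T^n$ be the vector of quitting dates. The entries of $x^n$ lie in $[0,B]$. Along a subsequence, $x^n\to x$ and $T^n\to T\in[0,\infty]^N$.

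Conditional on $\theta$, agent $i$'s payoff lies in $[-\pi_i/r,B]$. Hence the payoff functions for $(P_n,x^n)$ converge, uniformly over plan profiles, to those for $x$ and the given prior. By bounded convergence, the latter are continuous in the quitting dates. The inequalities expressing efficiency and security therefore pass to the limit. So the profile in which each $i$ works until $T_i$ is efficient and secure under $x$, and Lemma \ref{lem:secure} applies. \hfill$\square$

\subsection*{Proof of Theorem \ref{thm:convex}: Constructions}

For $q\in(0,\lambda_i)$, let $T_i(q)=\inf\{t:a_i^*(t)\le q\}$. This date is finite because $\int_0^\infty A^*\le\bar z$. We have $t<T_i(q)$ if and only if $q<a_i^*(t)$. If $T_i(q)>0$, then \eqref{eq:FB} gives $M_{T_i(q)}=C_i'(q)$.

I use the following fact. If a bounded function $D$ satisfies
\begin{equation}\label{eq:volterra}
D(t)=\int_t^\infty e^{-r(s-t)}\frac{f_s}{f_t}\,\eta_s\sum_j\int_0^{a_j^*(s)}D(T_j(q))\,dq\,ds
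\end{equation}
for all $t$, then $D=0$. Indeed, $\bar D(t)=\sup_{s\ge t}|D(s)|$ satisfies $\bar D(t)\le\eta(0)\int_t^\infty A^*\bar D\,ds$. Iterating gives $\bar D(t)\le\bar D(0)(\eta(0)\bar z)^n/n!$ for every $n$.

\paragraph{Part (a)}
Define
\begin{gather*}
\hat G_i(t)=\int_0^{\lambda_i}g(t;T_i(q))\,dq,\qquad \hat H_i(t)=\int_0^{\lambda_i}y(t;T_i(q))\,dq,\\
x_{ij}(q)=\hat G_i(T_j(q))+\mathbf 1\{i=j\}\,b(T_j(q)),\qquad Y_i(a)=\sum_j\int_0^{a_j}x_{ij}(q)\,dq .
\end{gather*}
By Lemma \ref{lem:unit}, all of these are bounded and nonnegative. Also, $\hat G_i$ is nonincreasing, and it decreases strictly while $a_i^*>0$. The contract gives $i$ the net gain $Y_i(a(\tau))/A(\tau)$, so her reward rate is $Y_i$.

First, I show that $\hat G_i$ is her stake. Integrating \eqref{eq:unit} over $q<a_i^*(t)$ gives
\[
\dot{\hat G}_i=r\hat G_i+C_i^*-\eta_t\hat H_i,\qquad
\hat H_i(t)=\int_0^{a_i^*(t)}b(T_i(q))\,dq+\int_t^\infty A^*\dot{\hat G}_i\,ds .
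\]
By Fubini's theorem,
\[
\int_t^\infty a_j^*\,\dot{\hat G}_i\,ds=\int_0^{a_j^*(t)}\big[\hat G_i(T_j(q))-\hat G_i(t)\big]\,dq .
\]
Thus $\hat H_i=Y_i^*-A^*\hat G_i$. So $\hat G_i$ is a bounded solution of \eqref{eq:Gode}, and $(G_i,H_i)=(\hat G_i,\hat H_i)$.

Second, the budget balances. Let $D=\sum_i\hat G_i-(B-b)$, so that $\sum_ix_{ij}(q)=B+D(T_j(q))$. Sum \eqref{eq:G} over $i$, and subtract the same formula for the reward rate $A^*B$, whose value is $B-b$. The result is \eqref{eq:volterra}, so $D=0$.

Third,
\[
\Delta_i(t,a_{-i})=\sum_{j\ne i}\int_{a_j^*(t)}^{a_j}\big[\hat G_i(T_j(q))-\hat G_i(t)\big]\,dq\ge0,
\]
because the integrand is nonpositive for $q<a_j^*(t)$ and nonnegative otherwise. Lemmas \ref{lem:secure} and \ref{lem:identity} give robust efficiency.

\paragraph{Part (b)}
Let
\[
K_i(t)=\int_t^\infty e^{-r(s-t)}\big[\eta_sb(s)a_i^*(s)-C_i^*(s)\big]\,ds .
\]
This is nonnegative, since $\eta_sb(s)\ge M_s$ and $M_sa_i^*\ge C_i^*$. If $j$ wins at $t$, give $i$ the net gain $K_i(t)+\mathbf 1\{i=j\}b(t)$. Her reward rate is then $AK_i(t)+a_ib(t)$. Hence $K_i$ solves \eqref{eq:Gode}, with $H_i=a_i^*b\ge0$ and $\Delta_i=0$.

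Both $\sum_iK_i$ and the total stake $B-b$ are bounded solutions of $\dot G=rG+\sum_iC_i^*-\eta_tA^*b$. They are therefore equal, and the budget balances. Lemmas \ref{lem:secure} and \ref{lem:identity} apply again.

\paragraph{Part (c), sufficiency}
Assume \eqref{eq:alone}. Take $i\ne j$ and $0<q<q'<\lambda_j$ with $T_j(q')<T_j(q)$. Between these two dates $j$ is at partial capacity, so $i$ is idle. By monotonicity, $i$ is idle from $T_j(q')$ onward, and $\hat G_i$ vanishes at both dates. Thus $x_{ij}(q)$ does not depend on $q$. By budget balance, neither does $x_{jj}(q)$. The reward rates of part (a) are therefore those of a nonnegative payoff matrix. Necessity is proved in Appendix \ref{app:ineff}. \hfill$\square$

\section{Inefficient Equilibria}\label{app:ineff}

Fix a payoff matrix. I use the theorem of \citet{glick} that a game with finitely many players, compact metric strategy sets and continuous payoffs has a mixed equilibrium. With the weak$^*$ topology, the sets of plans are compact and metrizable. Weak$^*$ convergence of plans implies locally uniform convergence of $Z$, so payoffs are continuous when costs are linear.

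With convex costs, let agent $i$ choose a path $(a_i,c_i)$ in the compact convex set where $C_i(a_i)\le c_i\le C_i(\lambda_i)$, and pay the flow cost $c_i$. Payoffs are again continuous. Lowering $c_i$ to $C_i(a_i)$ helps $i$ and affects nobody else, so equilibria and optimal strategies carry over to the original game.

Note also that $U_i^z(a)$ is Lipschitz in $z$, uniformly in $a$.

\subsection{Punishments}

\begin{lemma}\label{lem:punish}
Suppose that $a^*$ is an equilibrium under the empty schedule. Suppose also that under some review schedule, possibly with a lottery seen by everyone but $i$, the others can hold $i$'s best-response payoff strictly below $w_i(0)$. Then some monitoring structure of the same kind has an inefficient equilibrium.
\end{lemma}
\begin{proof}
The continuation of $a^*$ is an equilibrium in plans from every state on its path, since a profitable deviation there would also be profitable at date $0$.

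Take $\varepsilon>0$ with $\varepsilon\sum_j\lambda_j<\bar z$. Hold a review at $\varepsilon$, and delay the given structure by $\varepsilon$. On $[0,\varepsilon]$, assign to $i$ a plan that differs from $a_i^*$. Given this plan, let the others play a mixed equilibrium of the game on $[0,\varepsilon]$ with terminal payoffs $e^{-r\varepsilon}w_l(Z_\varepsilon)$. If the review shows that $i$ complied, everyone follows the continuation of $a^*$ from $Z_\varepsilon$ and ignores all later information. Otherwise the others start the punishment.

By construction, no agent other than $i$ can gain by deviating, and $i$ cannot gain once she has complied. As $\varepsilon\to0$, her payoff from complying tends to $w_i(0)$. Her payoff from not complying is at most her best-response payoff against the punishment plus $O(\varepsilon)$. For small $\varepsilon$ the profile is therefore an equilibrium. It is inefficient, because $i$ does not follow $a_i^*$.
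\end{proof}

\subsection{Necessity in Theorem \ref{thm:main}}

Assume (ii). The game with no reviews has a mixed equilibrium, which must be $a^*$. Let $v_i(z)$ be the infimum, over all review schedules and all pure strategies of the others, of $i$'s best-response payoff $U_i^z$. This function is Lipschitz. Since continuations of $a^*$ are equilibria, $v_i\le w_i$ on $[0,\bar z]$. By Lemma \ref{lem:punish}, $v_i(0)=w_i(0)$.

\paragraph{Step 1: A differential inequality.}
At a state where every $v_i$ is differentiable, define
\[
L_i(a)=\sum_ja_j\,(fx_{ij}+v_i')-S\gamma_ia_i .
\]
The others can play any constant $a_{-i}$ until a review at $\varepsilon$, and then use a nearly optimal punishment for the state reached. By uniform Lipschitz continuity, finitely many punishments achieve any given accuracy, so a finite schedule is enough. Therefore
\[
v_i(z)\le\sup_{a_i(\cdot)}\Big\{\int_0^\varepsilon e^{-rt}\big[f(Z_t)Y_i-S(Z_t)\gamma_ia_i\big]dt+e^{-r\varepsilon}v_i(Z_\varepsilon)\Big\}.
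\]
Expanding to first order in $\varepsilon$ gives $rv_i\le\max_{a_i}L_i(a_i,a_{-i})$. As $L_i$ is linear, it has a maximizer $\hat a_i\in\{0,\lambda_i\}$ that does not depend on $a_{-i}$. Hence
\begin{equation}\label{eq:isaacs}
rv_i\le\min_{a_{-i}}L_i(\hat a_i,a_{-i})\le L_i(\hat a).
\end{equation}

\paragraph{Step 2: Efficient play is a saddle point.}
Let $d=V-\sum_iv_i$. Then $d\ge0$ on $[0,\bar z]$, and $d(0)=0$. Summing \eqref{eq:isaacs} and using \eqref{eq:V} gives, with $\hat A=\sum_j\hat a_j$,
\begin{equation}\label{eq:chain}
r(V-d)\le S\sum_j\hat a_j(M-\gamma_j)-\hat A\,d'\le rV-\hat A\,d' .
\end{equation}
Wherever $d<V$, the first inequality forces $\hat A\ne0$, and so $d'\le rd/\min_j\lambda_j$. By Gronwall's inequality, $d=0$ up to the first state at which $d=V$. Since $V>0$ below $\bar z$, that state is $\bar z$. Thus $v_i=w_i$ on $[0,\bar z]$ for every $i$.

All the inequalities in \eqref{eq:isaacs} and \eqref{eq:chain} are now equalities. So between the cutoffs $\hat a=a^*$, and for all $a$,
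\begin{equation}\label{eq:saddle}
L_i(a_i,a_{-i}^*)\le rw_i\le L_i(a_i^*,a_{-i}).
\end{equation}
Write $\tilde G_i=-w_i'/f$. For $j\ne i$, the second inequality gives
\begin{equation}\label{eq:signs}
x_{ij}\le\tilde G_i(z)\ \text{ for }z<z_j,\qquad x_{ij}\ge\tilde G_i(z)\ \text{ for }z_j<z<\bar z .
\end{equation}

\paragraph{Step 3: No kinks at interior cutoffs.}
At a cutoff $z\in(0,\bar z)$, let $a^-,L_i^-$ and $a^+,L_i^+$ be the limits of $a^*$ and $L_i$ from the left and from the right. By \eqref{eq:saddle},
\[
L_i^-(a_i^+,a_{-i}^-)\le rw_i\le L_i^+(a_i^+,a_{-i}^-),\qquad
L_i^+(a_i^-,a_{-i}^+)\le rw_i\le L_i^-(a_i^-,a_{-i}^+).
\]
Now $L_i^+(a)-L_i^-(a)=A\,[w_i'(z+)-w_i'(z-)]$. Both profiles above have $A>0$, because a lowest-cost agent works on both sides of $z$. Hence $w_i'(z+)=w_i'(z-)$.

\paragraph{Step 4: The last cutoff.}
Idleness is an equilibrium from $\bar z$, so $h(\bar z)x_{ii}\le\gamma_i$. Agent $i$'s own research therefore yields a nonpositive flow at all states $z\ge\bar z$. Suppose that $x_{ij}<0$ for some $j\ne i$. From $\bar z$, let $j$ work forever while $i$'s other opponents are idle. This holds $i$ to at most
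\[
\lambda_jx_{ij}\int_0^\infty e^{-rt}f\Big(\bar z+t\sum_l\lambda_l\Big)dt<0,
\]
contradicting $v_i(\bar z)=0$. So $x_{ij}\ge0$ for all $j\neq i$.

Idleness now guarantees $i$ at least zero, so $w_i=v_i\ge0$. Since $w_i(\bar z)=0$, we have $w_i'(\bar z-)\le0$. These derivatives sum to $V'(\bar z)=0$, so each is zero. Thus $\tilde G_i$ is continuous on $[0,\bar z]$ and vanishes at $\bar z$. Together with \eqref{eq:signs} and $x_{ij}\ge0$, this gives $x_{ij}=\tilde G_i(z_j)$ if $z_j>0$, and $x_{ij}\ge\tilde G_i(0)$ if $z_j=0$.

\paragraph{Step 5: Identifying the stake.}
Equation \eqref{eq:w} reads $rw_i=f\,(Y_i^*-A^*\tilde G_i)-SC_i^*$. Differentiating it along the efficient path, between quitting dates, shows that $t\mapsto\tilde G_i(Z_t^*)$ solves \eqref{eq:Gode}. This function is continuous and vanishes from the last quitting date onward. It therefore equals $G_i$, and (iii) follows. \hfill$\square$

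\subsection{Necessity in Theorem \ref{thm:convex}(c)}

Let $x$ be a robustly efficient payoff matrix, so that $a^*$ is an equilibrium under the empty schedule. Consider the zero-sum game in plans between $i$ and the coalition of all the others, with payoff $U_i$. Its value is at least $U_i(a^*)$. Otherwise the coalition's optimal mixed plan, drawn by a lottery hidden from $i$, would be a punishment as in Lemma \ref{lem:punish}.

If all agents independently use their optimal mixed plans from these games, total surplus is thus at least $V(0)$. The efficient profile is unique, so each of these mixed plans puts probability one on $a_i^*$. Hence $a^*$ is secure.

Fix $i\neq j$. Apply \eqref{eq:identity} when $j$ switches to $a_j^*+\varepsilon(a_j-a_j^*)$, where $a_j$ is an arbitrary plan. Since $\eta$ is Lipschitz, $Q_t=O(\varepsilon^2t^2)$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
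\[
\int_0^\infty e^{-rt}f_t\,\big(a_j(t)-a_j^*(t)\big)\big(x_{ij}-G_i(t)\big)\,dt\ge0 .
\]
So, almost everywhere, $x_{ij}\le G_i(t)$ when $a_j^*(t)>0$, and $x_{ij}\ge G_i(t)$ when $a_j^*(t)<\lambda_j$. By continuity, $x_{ij}=G_i(T_j(q))$ whenever $T_j(q)>0$. For such $q$, equation \eqref{eq:sum} then gives $x_{jj}=G_j(T_j(q))+b(T_j(q))$.

The functions $\hat G_i$ of part (a) are related to their reward rates in the same way. By \eqref{eq:G}, the difference $G_i-\hat G_i$ therefore satisfies \eqref{eq:volterra}, and so $G_i=\hat G_i$. In particular, $G_i$ decreases strictly while $a_i^*>0$.

If \eqref{eq:alone} failed, monotonicity of $a^*$ would give an interval on which $0<a_j^*<\lambda_j$ and $a_i^*>0$ for some $i\neq j$. On that interval $G_i$ would equal the constant $x_{ij}$, a contradiction. \hfill$\square$

\end{document}
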